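# Spectral seriation is rate-optimal, and one scoring step attains the exact minimax constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that sorting the Fiedler vector, without post-processing, recovers the latent order of a Robinson random graph of density $\rho$ with maximum error $O(\sqrt{n\log n/\rho})$ and average error $O(\sqrt{n/\rho})$. Both rates are optimal. They hold down to logarithmic degrees, for kernels that need be neither Toeplitz nor continuous, and no spectral gap is assumed. For smooth graphons we also determine the optimal maximum error exactly: it is $(1+o(1))\sqrt{2n\log n/(\rho\mathcal I_*)}$, where $\mathcal I_*$ is a Fisher information. A simple refinement of the spectral order attains this value without knowing the graphon.

## 1. Introduction

A symmetric matrix $F$ is *Robinson* if $F_{ik}\le\min(F_{ij},F_{jk})$ whenever $i\le j\le k$. Robinson graphons $w:[0,1]^2\to[0,1]$ are defined in the same way. In the *graph model*, vertices $i\ne k$ of $[n]$ are joined independently with probability
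$$\rho\, w(x_{\pi(i)},x_{\pi(k)}).$$
Here $0\le x_1<\dots<x_n\le1$ and $\rho=\rho_n\in(0,1]$. The goal is to recover the permutation $\pi$ from the adjacency matrix $A$.

Write $|\cdot|_p$ for the usual norms on $\mathbb R^n$. Since $\pi$ is identifiable only up to reversal, the loss is
$$\ell_p(\hat\pi,\pi)=\min\{|\hat\pi-\pi|_p,\ |n+1-\hat\pi-\pi|_p\}.$$
Put $\langle f,g\rangle=\frac1n\sum_i f_ig_i$ and $\|f\|^2=\langle f,f\rangle$. For a symmetric matrix $M$, define
$$(L(M)f)_i=\frac1n\sum_kM_{ik}(f_i-f_k).$$
A *Fiedler vector* is an eigenvector, with $\|f\|=1$, for the smallest eigenvalue of $L(M)$ on $\mathbf 1^\perp$. *Spectral seriation* [2] returns the ranks $\hat\pi$ of the entries of a Fiedler vector of the observed matrix. Ties are broken arbitrarily.

### Best previous results

Natik and Smith [13] consider Lipschitz graphons under derivative and spectral assumptions. For $\rho=n^{-s}$ they prove $\ell_1(\hat\pi,\pi)=O(n^{2-\eta})$ for every $\eta<(1-s)/3$. For $\rho=1$, with a further assumption and a post-processing algorithm, they obtain maximum error $O(\sqrt{n\log^\gamma n})$ for every $\gamma>1$. Janssen and Smith [12] obtain $\sqrt n\,\mathrm{polylog}\,n$ by a different algorithm.

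Giraud, Issartel and Verzelen [9] identify $\sqrt{n\log n}$ as the minimax rate for bi-Lipschitz kernels on the circle. For geometric kernels with a spectral gap, they attain it by a spectral method followed by a refinement.

Issartel, Giraud and Verzelen [10] attain the minimax rate on the line by a non-spectral $O(n^3)$ algorithm. Their result covers bi-Lipschitz and, more generally, "average-Lipschitz" matrices. They note that guarantees for spectral methods remain limited beyond Toeplitz matrices with a large gap.

The results of [9, 10] are optimal up to constant factors and concern sub-Gaussian noise. The sub-Gaussian parameter of $A_{ik}/\rho$ is $1/\rho$ up to a logarithm, so such bounds give nothing when $\rho\ll n^{-1/2}$.

Other regimes behave differently. Faster rates are possible when $w$ drops to zero in a non-Lipschitz way [11, 12]. Over Toeplitz classes that allow arbitrarily narrow bands, spectral seriation is suboptimal for exact recovery [5], and there is evidence of a computational gap [3].

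### What is new

1. Plain spectral seriation attains the optimal rates in both $\ell_\infty$ and $\ell_1$ (Theorem 1, Corollary 3 and Theorem 4(b)). The exponent $(1-s)/3$ of [13] improves to $(1-s)/2$, and post-processing is not needed for the optimal rate.
2. The upper bounds hold whenever $n\rho\ge C\log n$. They are uniform over a class containing all bi-Lipschitz matrices and many discontinuous ones. The spectral gap is proved from shape conditions (Proposition 5).
3. For smooth graphons, dense or sparse, we find the exact asymptotic constant of the optimal maximum error and attain it adaptively (Theorem 4). To our knowledge, only the order of magnitude was known, and only for dense graphs.

## 2. Results

### 2.1 Plain spectral seriation

For a Robinson matrix $F\in[0,1]^{n\times n}$, put
$$\mu_{ik}=|F_{i+1,k}-F_{ik}|,\qquad d_i=\frac1n\sum_kF_{ik},\qquad s_i=\frac1n\sum_k|F_{ik}-d_i|.$$
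Fix $0<\alpha\le 1/4$ and $0<\kappa\le1\le\beta$. We write $F\in\mathcal R_n(\alpha,\beta,\kappa)$ if the following hold.

- **(C1)** $\sum_k\mu_{ik}\le\beta$ for all $i<n$.
- **(C2)** $\sum_{k:|k-i|\ge\alpha n}\mu_{ik}\ge\alpha$ for all $i<n$.
- **(C3)** For each interval $[a,b]\subsetneq[n]$ with $b-a\ge\alpha n$, the average of $|F_{ak}-F_{bk}|$ over $k\notin[a,b]$ is at least $\kappa$.
- **(C4)** $s_1\ge\kappa$ and $s_n\ge\kappa$.

Conditions (C3) and (C4) exclude degeneracies that are present even without noise. If the average in (C3) vanishes, reversing $[a,b]$ gives another Robinson order. If the first row is constant, then $e_1-\mathbf 1/n$ is proportional to a Fiedler vector.

Fix a confidence parameter $t\in[\log n,\sqrt n]$. We observe $(Y_{\pi(i)\pi(k)})_{i\ne k}$, where
$$Y=F+\Xi+Z$$
and $\Xi,Z$ are symmetric with zero diagonal. The matrix $\Xi$ is a deterministic misspecification with $\max_i\frac1n\sum_k|\Xi_{ik}|\le\zeta$. The variables $(Z_{ik})_{i<k}$ are independent and centered, and for some $\sigma>0$,
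$$\mathbb E|Z_{ik}|^q\le \tfrac{q!}{2}\,\sigma^2\big(\sigma\sqrt{n/t}\big)^{q-2}\qquad(q=2,3,\dots).\tag{1}$$
For large $n$, this covers sub-Gaussian noise with parameter $\sigma$. It also covers the graph model, with $Y=A/\rho$ and $\sigma=\rho^{-1/2}$, whenever $n\rho\ge t$. Indeed, in that model $|Z_{ik}|\le1/\rho$ and $\mathbb EZ_{ik}^2\le1/\rho$.

**Theorem 1.** *There are $C,c,n_0>0$, depending only on $(\alpha,\beta,\kappa)$, with the following property. If $n\ge n_0$, $F\in\mathcal R_n(\alpha,\beta,\kappa)$ and $\sigma\sqrt{t/n}+\zeta\le c$, then with probability at least $1-e^{-5t}$ spectral seriation satisfies*
$$\ell_\infty(\hat\pi,\pi)\le C(\sigma\sqrt{nt}+n\zeta),\qquad \frac{\ell_1(\hat\pi,\pi)}n\le\frac{\ell_2(\hat\pi,\pi)}{\sqrt n}\le C(\sigma\sqrt n+n\zeta).$$

Call a Lipschitz Robinson graphon $w$ *regular* if the following hold.

- **(G1)** $\operatorname{ess\,inf}_x\int_0^1|\partial_xw(x,y)|\,dy>0$.
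- **(G2)** For $a<b$ with $[a,b]\ne[0,1]$, the functions $w(a,\cdot)$ and $w(b,\cdot)$ differ somewhere outside $[a,b]$.
- **(G3)** Neither $w(0,\cdot)$ nor $w(1,\cdot)$ is constant.

**Proposition 2.** *For large $n$, each of the following matrices lies in a class $\mathcal R_n$ whose parameters do not depend on $n$.*

*(a) Any bi-Lipschitz matrix, that is, any Robinson $F\in[0,1]^{n\times n}$ with $\alpha_0/n\le\mu_{ik}\le\beta/n$ for all $i,k$.*

*(b) Any Toeplitz matrix $F_{ik}=g_{|i-k|}$ with $1\ge g_0\ge\dots\ge g_{n-1}\ge0$ and $g_{\lceil\alpha n\rceil}-g_{\lfloor n/2\rfloor}\ge\alpha$.*

*(c) For a regular graphon $w$, the matrix with unit diagonal whose other entries are the averages of $w$ over the cells of the $n\times n$ grid.*

Part (b) needs no smoothness. Allowing $\zeta=O(1/n)$, it includes the kernel $p\,\mathbf 1\{|x-y|\le1/2\}$ of [14]. In the graph model, part (c) applies with
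$$\zeta\le C\big(\max_i|x_i-i/n|+1/n\big).\tag{2}$$
Theorem 1 therefore gives the following.

**Corollary 3.** *Let $w$ be regular, $x_i=i/n$ and $t\in[\log n,\sqrt n]$. There is $C=C(w)$ such that, if $n\rho\ge Ct$, then with probability at least $1-e^{-5t}$,*
$$\ell_\infty(\hat\pi,\pi)\le C\sqrt{nt/\rho},\qquad \ell_1(\hat\pi,\pi)\le Cn^{3/2}\rho^{-1/2}.$$

Every "nice" graphon of [13] is regular. These are the graphons $R(|x-y|)$ with $R\in C^1$ and $R'<0$ on $(0,1)$.

More generally, the assumption in [13] that $\partial_xw(x,\cdot)\ne0$ almost everywhere gives (G2). Their spectral assumption gives (G3), since a constant end row forces $w\ge\min_x\int w(x,y)\,dy$ everywhere. Condition (G1) follows from their derivative assumption when $\partial_xw(x,\cdot)$ is $L^1$-continuous in $x$, as is implicit in their proof that the Fiedler function is $C^1$. It also follows from their distinguishability assumption.

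### 2.2 The exact constant

In this subsection we assume the following.

- The graphon $w$ is regular, and $x\mapsto w(x,\cdot)$ is $C^1$ as a map into $L^2[0,1]$, with derivative $\dot w(x,\cdot)$.
- We have $\min w>0$, $\sup_n\rho_n\max w<1$ and $n\rho/\log n\to\infty$.
- The positions satisfy
$$\max_i|x_i-i/n|=O(n^{-1/2}\log^{1/6}n),\qquad\max_i(x_{i+1}-x_i)=O(n^{-1}\log n).\tag{3}$$

Condition (3) holds for the grid. It also holds, with probability tending to one, for the order statistics of an i.i.d. uniform sample.

Define $v=w(1-\rho w)$ and
$$\mathcal I(x)=\int_0^1\frac{\dot w(x,y)^2}{v(x,y)}\,dy,\qquad \mathcal I_*=\min_x\mathcal I(x),\qquad D_*=\sqrt{\frac{2n\log n}{\rho\,\mathcal I_*}}.$$
As $n$ varies, the functions $\mathcal I$ are equicontinuous and bounded away from $0$ and $\infty$.

**The refined estimator $\tilde\pi$.** It has one integer parameter $m$.

1. Cut the spectral order into blocks $V_a=\{i:(a-1)n/m<\hat\pi(i)\le an/m\}$, $a\in[m]$. Put $V_0=V_{m+1}=\emptyset$.
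2. Compute
$$E_{ib}=\sum_{k\in V_b}A_{ik},\qquad \hat p_{ab}=\frac{\sum_{i\in V_a}E_{ib}}{|V_a||V_b|},\qquad \hat h_{ab}=\frac{m(\hat p_{a+1,b}-\hat p_{ab})}{\hat p_{ab}(1-\hat p_{ab})}\quad(a<m).$$
Set $\hat h_{mb}=\hat h_{m-1,b}$. Undefined ratios are set to zero.
3. For each $a$, obtain $\pi_a$ from $\hat\pi$ by re-sorting $W_a=V_{a-1}\cup V_a\cup V_{a+1}$ in increasing order of the score $T_i^a=\sum_b\hat h_{ab}E_{ib}$.
4. Put $r_i=\pi_a(i)$ for $i\in V_a$. Return the ranks $\tilde\pi$ of the vector $r$.

Let $\vartheta=\sqrt{\log n/(n\rho)}+(\log n)^{-1/3}$. Choose $m\to\infty$ so slowly that $m^K\vartheta\to0$ for every fixed $K$. For example, $m=\lceil\log\log n\rceil$ works whenever $n\rho\ge(\log n)^{1+\epsilon}$ for some $\epsilon>0$.

**Theorem 4.** *Under these assumptions, the following hold for every $\varepsilon>0$.*

*(a) Uniformly in $\pi$, $\ \mathbb P\{\ell_\infty(\tilde\pi,\pi)\le(1+\varepsilon)D_*\}\to1$.*

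*(b) If $\pi$ is uniformly random, then every estimator $\check\pi$, even one that knows $w$, $\rho$ and $(x_i)$, satisfies*
$$\mathbb P\{\ell_\infty(\check\pi,\pi)\le(1-\varepsilon)D_*\}\to0.$$
*It also satisfies $\mathbb E\,\ell_1(\check\pi,\pi)\ge c\,n^{3/2}\rho^{-1/2}$ for large $n$, with $c>0$ independent of the estimator.*

For example, if $w(x,y)=e^{-|x-y|}$ and $\rho\to0$, then $\mathcal I_*\to1-e^{-1}$. Part (b) shows that Corollary 3 with $t=\log n$ is rate-optimal for each individual graphon covered by Theorem 4.

**Scope.** Our class and the average-Lipschitz class of [10] are not nested. We allow jumps of constant size, while they do not require (C3) and (C4). Unlike [10], we do not track how the constant in Theorem 1 depends on the class parameters. Theorem 4 concerns a fixed graphon.

## 3. The noiseless Laplacian

In Sections 3 and 4, the constants $c,C>0$ depend only on $(\alpha,\beta,\kappa)$, and $n$ is large. Let $L=L(F)$, let $\lambda_2\le\lambda_3\le\cdots$ be its eigenvalues on $\mathbf 1^\perp$, and put $d_*=\min_id_i$. Write $\nabla f_i=n(f_{i+1}-f_i)$.

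**Proposition 5.** *If $F\in\mathcal R_n(\alpha,\beta,\kappa)$, then $d_*-\lambda_2\ge c$ and $\lambda_3-\lambda_2\ge c$. With a suitable sign, the Fiedler vector $\phi$ satisfies $|\phi|_\infty\le C$ and $\min_i\nabla\phi_i\ge c$.*

Step 1 below uses the divergence of $\int_0 dx/x$, as in Coville's criterion for nonlocal operators [6]. The invariance of the monotone cone in Step 2 goes back to [2]. Step 4 makes the simplicity argument of [13] quantitative.

**Proof.**

*Step 1: $d_*-\lambda_2\ge2\tau$ for a constant $\tau\in(0,1)$.* By (C1),
$$|d_i-d_j|\le\beta|i-j|/n,\qquad |s_i-s_j|\le2\beta|i-j|/n.$$
Choose $o$ with $d_o=d_*$. Put $\theta=\kappa/(4\beta)$ and $\epsilon=\kappa\theta^3/2$.

Suppose first that $s_o\ge\epsilon$. Then $\frac1n\sum_k(F_{ok}-d_*)_+\ge\epsilon/2$, so at least $\epsilon n/4$ indices $k$ have $F_{ok}\ge d_*+\epsilon/4$. They form an interval containing $o$. This interval has a subinterval $J$ with endpoint $o$ and $|J|\ge\epsilon n/8$. By the Robinson property, $F\ge d_*+\epsilon/4$ on $J\times J$.

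For $r>0$, let $g_i=\mathbf 1_J(i)/(d_i-d_*+r)$ and $S=\langle g,\mathbf 1\rangle$. Then
$$\langle g,Lg\rangle-(d_*-r)\|g-S\mathbf 1\|^2=S-\frac1{n^2}\sum_{i,k}F_{ik}g_ig_k+(d_*-r)S^2\le S-\frac\epsilon4S^2.$$
Moreover, $S\ge\int_0^{\epsilon/8}(r+\beta x)^{-1}dx$, which exceeds $4/\epsilon$ for a small constant $r$. For this $r$, the variational principle gives $\lambda_2<d_*-r$.

Suppose instead that $s_o<\epsilon$. Since $\epsilon\le\kappa/2$, condition (C4) gives $\min(o-1,n-o)\ge\theta n$. By reflection, assume $o-1\ge n-o$, so that $o-1\ge\alpha n$. For $i\le o$, let $q_i$ be the average of $F_{ik}$ over $k>o$. This sequence is nondecreasing, and
$$q_o\le d_*+\epsilon/\theta,\qquad q_1\le q_o-\kappa,\qquad q_{i+1}-q_i\le\beta/(\theta n).$$
These follow from $s_o<\epsilon$, (C3) and (C1), respectively. Hence $q_i\le q_o-\kappa/2$ for at least $\kappa\theta n/(2\beta)$ indices. The Rayleigh quotient of the centered indicator of $[1,o]$ is the average of the $q_i$. Therefore
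$$\lambda_2\le q_o-\kappa\theta^2\le d_*-\kappa\theta^2/2.$$

*Step 2: regularity and monotonicity.* Direct subtraction gives
$$\nabla(Lf)_i=d_{i+1}\nabla f_i-\sum_k(F_{i+1,k}-F_{ik})(f_k-f_i).\tag{4}$$
Suppose $Lf=\lambda f$ with $\|f\|=1$ and $\lambda\le d_*-\tau$. The equation $(d_i-\lambda)f_i=\frac1n(Ff)_i$, followed by (4) and (C1), gives
$$|f|_\infty\le1/\tau,\qquad|\nabla f|_\infty\le B:=2\beta/\tau^2.\tag{5}$$

If $f$ is nondecreasing, the Robinson property turns (4) into
$$\nabla(Lf)_i=d_{i+1}\nabla f_i-\sum_k\mu_{ik}|f_k-f_i|.\tag{6}$$
Thus $2I-L$ preserves the closed cone of nondecreasing vectors in $\mathbf 1^\perp$. This cone spans $\mathbf 1^\perp$, so it contains a vector $f$ with nonzero projection on the $\lambda_2$-eigenspace. The spectrum of $L$ lies in $[0,2]$ and $\lambda_2<1$, so $(2-\lambda_2)^{-j}(2I-L)^jf$ converges to this projection. Hence a nondecreasing Fiedler vector $\phi$ exists.

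*Step 3: a Harnack-type inequality.* We claim that there is $c_0>0$ with the following property. If $f\perp\mathbf 1$ is nondecreasing, $\|f\|=1$, $|f|_\infty\le B$, and $\nabla(Lf)\ge-\eta$ for some $\eta\ge0$, then
$$\min_i\nabla f_i\ge c_0-2\eta.\tag{7}$$

By (6) and $d_{i+1}\le1$,
$$\nabla f_i+\eta\ge\sum_k\mu_{ik}|f_k-f_i|.\tag{8}$$
For $J=[a,b]$, put $\omega(J)=f_b-f_a$. Summing (8) over $a\le i<b$ gives
$$\omega(J)+\eta\ge\frac1n\sum_{k\notin J}|F_{ak}-F_{bk}|\operatorname{dist}(f_k,[f_a,f_b]).$$

Let $\nu=1/(8B^2)$. Suppose that $b-a\ge\alpha n$ and that at least $\nu n$ indices lie outside $J$. By (C3), the weights $\frac1n|F_{ak}-F_{bk}|$, $k\notin J$, sum to at least $\kappa\nu$. Indices within distance $\kappa\nu n/4$ of $J$ carry weight at most $\kappa\nu/2$. So some $k$ farther away satisfies
$$\operatorname{dist}(f_k,[f_a,f_b])\le\frac{2}{\kappa\nu}(\omega(J)+\eta).$$
The smallest interval $J'$ containing $J$ and $k$ is longer than $J$ by at least $\kappa\nu n/4$, and
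$$\omega(J')+\eta\le\Big(1+\frac2{\kappa\nu}\Big)(\omega(J)+\eta).$$

After at most $4/(\kappa\nu)$ such extensions, we reach an interval $J^*$ that omits fewer than $\nu n$ indices. For $j\in J^*$,
$$1\le\|f-f_j\mathbf 1\|^2\le\omega(J^*)^2+4B^2\nu,$$
so $\omega(J^*)\ge1/2$. It follows that, for a constant $c_1>0$, we have $f_b-f_a\ge c_1-\eta$ whenever $b-a\ge\alpha n$. Now (8) and (C2) give $\nabla f_i+\eta\ge\alpha(c_1-\eta)$, which proves (7).

Taking $f=\phi$ and $\eta=0$ gives $\min_i\nabla\phi_i\ge c_0$.

*Step 4: the spectral gap.* We may assume $\lambda_3\le\lambda_2+\tau$. Let $\psi\perp\mathbf 1,\phi$ be a unit eigenvector for $\lambda_3$. It satisfies (5). Put $f^z=\phi\cos z+\psi\sin z$.

The continuous function $z\mapsto\min_i\nabla f^z_i$ is positive at $z=0$ and negative where $f^z=-\phi$. Choose $z$ at which it vanishes. Then $f^z$ is nondecreasing, $\|f^z\|=1$, $|f^z|_\infty\le2/\tau\le B$, and
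$$\nabla(Lf^z)=\lambda_2\nabla f^z+(\lambda_3-\lambda_2)\sin z\,\nabla\psi\ge-B(\lambda_3-\lambda_2).$$
By (7), $\lambda_3-\lambda_2\ge c_0/(2B)$. ∎

## 4. Proof of Theorem 1

Relabel the vertices so that $\pi$ is the identity, and put $\delta=\sigma\sqrt{t/n}$. We use three standard inequalities for independent summands $X_j$.

- **Bernstein** [4, Theorem 2.10]. If the $X_j$ are centered and $\sum_j\mathbb E|X_j|^q\le\frac{q!}2Vb^{q-2}$ for all $q\ge2$, then $\mathbb P\{|\sum_jX_j|>\sqrt{2Vx}+bx\}\le2e^{-x}$.
- **Chernoff.** If $X_j\in[0,1]$, then $\mathbb P\{\sum_jX_j>2\sum_j\mathbb EX_j+x\}\le e^{-x}$. This follows from $e^y\le1+2y$ on $[0,1]$.
- **Matrix Bernstein** [15, Theorem 6.2]. Let the $X_j$ be centered symmetric $n\times n$ matrices with $\mathbb E(\pm X_j)^q\preceq\frac{q!}2b^{q-2}\Sigma_j$ for all $q\ge2$, and suppose $\|\sum_j\Sigma_j\|_{\rm op}\le V$. Then $\mathbb P\{\|\sum_jX_j\|_{\rm op}\ge x\}\le2n\exp(-x^2/(2V+2bx))$.

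**Lemma 6.** *Let $S_i=\frac1n\sum_kZ_{ik}a_{ik}$, where the $a_{ik}\in[-1,1]$ are deterministic. With probability at least $1-e^{-10t}$,*
$$|S|_\infty\le C\delta,\qquad\sum_{i\in J}S_i^2\le C\delta^2\Big(\frac{|J|}t+t\Big)\quad\text{for every interval }J\subset[n],$$
*and $\frac1n\|Z\|_{\rm op}+\|L(Z)\|_{\rm op}\le C\delta$. In particular, $\|S\|\le C\sigma/\sqrt n$ on this event.*

**Proof.** Write $S_i=S_i^++S_i^-$, splitting the sum into $k>i$ and $k<i$. By Bernstein's inequality, for some $C_1\ge1$ we have $\max_i|S_i^\pm|\le C_1\delta$ except with probability $e^{-20t}$.

For either fixed sign, the variables $\min\{1,(S_i^\pm/(C_1\delta))^2\}$ are independent and have means at most $1/t$. Apply Chernoff's bound with $x=20t$ to each of the at most $n^2$ intervals. The bound on $\|S\|$ is the case $J=[n]$, because $t^2\le n$.

For $\|Z\|_{\rm op}$, apply matrix Bernstein to the summands $Z_{ik}(e_ie_k^\top+e_ke_i^\top)$, with $\Sigma_{ik}=\sigma^2(e_ie_i^\top+e_ke_k^\top)$, $V=n\sigma^2$ and $b=\sigma\sqrt{n/t}$. The diagonal of $L(Z)$ is controlled by the case $a_{ik}\equiv1$. ∎

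The next proof uses the leave-one-out method; see [1] and, for graph Laplacians, [7].

**Proposition 7.** *Let $\hat\phi$ be a Fiedler vector of $\hat L=L(Y)$ with $\langle\hat\phi,\phi\rangle\ge0$. Put $u=\hat\phi-\phi$ and $\xi=L(Z)\phi$. Under the hypotheses of Theorem 1, with probability at least $1-e^{-5t}$,*
$$\|u\|\le C(\sigma/\sqrt n+\zeta),\qquad|u|_\infty\le C(\delta+\zeta),$$
*and*
$$|u_i|\le C\big(|\xi_i|+\sigma/\sqrt n+\zeta+\delta^2\big)\quad\text{for all }i.\tag{9}$$

**Proof.** Let $Z^{(i)}$ be $Z$ with row and column $i$ set to zero. Let $L^{(i)}=L(F+\Xi+Z^{(i)})$, with Fiedler pair $(\lambda^{(i)},\phi^{(i)})$ signed so that $\langle\phi^{(i)},\phi\rangle\ge0$. The vector $\phi^{(i)}$ is independent of row $i$ of $Z$.

Apply Lemma 6 to $\xi$, to the row sums of $Z$, and to each $Z^{(i)}$. Also apply Bernstein's inequality conditionally on $Z^{(i)}$ to obtain
$$\Big|\frac1n\sum_kZ_{ik}f_k\Big|\le C\delta|f|_\infty\quad\text{for } f=\phi^{(i)}\text{ and }f=\phi^{(i)}-\phi.\tag{10}$$
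All these bounds hold simultaneously with probability at least $1-e^{-5t}$. We work on this event.

Both $\hat L$ and $L^{(i)}$ are within $C(\delta+\zeta)$ of $L$ in operator norm. Suppose $\delta+\zeta$ is small. By Weyl's inequality and Proposition 5, all their eigenvalues on $\mathbf 1^\perp$ except the smallest then exceed both $\lambda_2$ and $\lambda^{(i)}$ by a constant.

Let $H$ be either matrix, with Fiedler vector $\phi_H$, and let $\lambda\in\{\lambda_2,\lambda^{(i)}\}$. Expanding in eigenvectors of $H$ shows that
$$\|\phi_H-f\|\le C\|(H-\lambda)f\|\tag{11}$$
for every unit vector $f\perp\mathbf 1$ with $\langle f,\phi_H\rangle\ge0$.

Taking $f=\phi$ shows that $\hat\phi$ and $\phi^{(i)}$ are both close to $\phi$, so $\langle\hat\phi,\phi^{(i)}\rangle\ge0$. Let $\hat\lambda$ be the eigenvalue of $\hat\phi$. We have
$$(\hat L-\lambda_2)\phi=\xi+L(\Xi)\phi,\qquad(\hat\lambda-\lambda_2)\langle\hat\phi,\phi\rangle=\langle\hat\phi,(\hat L-\lambda_2)\phi\rangle.$$
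Together with (11), these give
$$\|u\|+|\hat\lambda-\lambda_2|\le C(\sigma/\sqrt n+\zeta).\tag{12}$$

Next, $(\hat L-\lambda^{(i)})\phi^{(i)}=L(Z-Z^{(i)})\phi^{(i)}$. For $k\ne i$, the $k$th coordinate of this vector is $\frac1nZ_{ik}(\phi_k^{(i)}-\phi_i^{(i)})$. Its $i$th coordinate is $\frac1n\sum_kZ_{ik}(\phi^{(i)}_i-\phi^{(i)}_k)$. Row $i$ of $Z$ satisfies $|Z_i|_2\le\|Z\|_{\rm op}\le Cn\delta$. So (10), the bound on row sums, and (11) give
$$|\hat\phi-\phi^{(i)}|_2\le C\delta|\phi^{(i)}|_\infty.$$
The norm on the left is the unnormalized one, which dominates $|\cdot|_\infty$. For small $\delta$ it follows that $|\phi^{(i)}|_\infty\le2|\hat\phi|_\infty$, and hence
$$|\hat\phi-\phi^{(i)}|_2\le C\delta(1+|u|_\infty).$$
Using (10) again,
$$\frac1n|(Zu)_i|\le\frac1n|Z_i|_2\,|\hat\phi-\phi^{(i)}|_2+C\delta|\phi^{(i)}-\phi|_\infty\le C\delta(\delta+|u|_\infty).$$
The same bound therefore holds for $|(L(Z)u)_i|$.

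Finally, the eigenvector equations give
$$(d_i-\lambda_2)u_i=-\xi_i+\tfrac1n(Fu)_i-(L(\Xi)\hat\phi)_i-(L(Z)u)_i+(\hat\lambda-\lambda_2)\hat\phi_i.$$
Here $d_i-\lambda_2\ge c$ and $\frac1n|(Fu)_i|\le\|u\|$. With (12), we obtain
$$|u_i|\le C\big(|\xi_i|+\sigma/\sqrt n+\zeta+\delta^2\big)+C(\delta+\zeta)|u|_\infty.$$
Taking the maximum over $i$ and absorbing the last term gives $|u|_\infty\le C(\delta+\zeta)$. Substituting this back gives (9). ∎

**Proof of Theorem 1.** The loss is invariant under reversal, so we may take the sign of $\hat\phi$ as in Proposition 7. Let $\hat\phi^\uparrow$ be its increasing rearrangement, so that $\hat\phi^\uparrow_{\hat\pi(i)}=\hat\phi_i$. By Proposition 5,
$$\frac cn|\hat\pi(i)-i|\le|\phi_{\hat\pi(i)}-\phi_i|\le|(\phi-\hat\phi^\uparrow)_{\hat\pi(i)}|+|u_i|.$$
Sorting is a contraction in every $|\cdot|_p$, and $\phi$ is already sorted. Hence $|\phi-\hat\phi^\uparrow|_p\le|u|_p$, and $|\hat\pi-\mathrm{id}|_p\le Cn|u|_p$. Apply Proposition 7 with $p=\infty$ and $p=2$. The $\ell_1$ bound follows by Cauchy–Schwarz. ∎

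## 5. Proof of Proposition 2

**(a)** We may assume $\alpha_0\le1\le\beta$. Conditions (C1) and (C2) hold with $\alpha=\alpha_0/4$. Every term in (C3) is at least $\alpha_0\alpha$. The end rows are monotone with increments of size at least $\alpha_0/n$, so $s_1,s_n\ge\alpha_0/16$.

**(b)** Let $\nu_l=g_{l-1}-g_l\ge0$. Then $\mu_{i,i+l}=\nu_l$ and $\mu_{i,i+1-l}=\nu_l$ whenever these columns exist. This gives (C1) with $\beta=2$.

Call $l$ *useful* if $\lceil\alpha n\rceil<l\le n/2$. The useful $\nu_l$ sum to at least $\alpha$. For each useful $l$, at least one of the two columns exists, which gives (C2).

For (C3), assume by symmetry that $n-b\ge a-1$. Telescoping gives
$$\sum_{k>b}(F_{bk}-F_{ak})=\sum_l\nu_l\,\min\{n-b,\ l-1,\ n-a-l+1,\ b-a\}_+.$$
For useful $l$ we have $n-a-l+1\ge(b-a)/2$, so the minimum is at least $\alpha(n-b)/2$. At most $2(n-b)$ indices lie outside $[a,b]$. Thus (C3) holds with $\kappa=\alpha^2/4$.

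Each end row has at least $\alpha n$ entries that are at least $g_{\lceil\alpha n\rceil}$, and at least $\alpha n$ that are at most $g_{\lfloor n/2\rfloor}$. Hence $s_1=s_n\ge\alpha^2$.

**(c)** Let $K$ be a Lipschitz constant for $w$, and let $\gamma>0$ be the infimum in (G1). Comparing translated cells shows that $F$ is Robinson and satisfies (C1) with $\beta=K+2$.

For $k\notin\{i,i+1\}$, the derivative $\partial_xw$ has constant sign on the two cells defining $\mu_{ik}$. So the sum in (C2) is a weighted average over $x$ of integrals of $|\partial_xw(x,y)|$, each omitting a set of $y$ of measure at most $2\alpha+1/n$. The sum is therefore at least $\gamma-K(2\alpha+1/n)$, which exceeds $\alpha$ for small $\alpha$ and large $n$.

Let $\Phi(a,b)$ be the average of $|w(a,y)-w(b,y)|$ over $y\notin[a,b]$. On $\{b-a\ge\alpha\}\setminus\{(0,1)\}$ it is continuous, and positive by (G2). By (G3),
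$$\liminf_{(a,b)\to(0,1)}\Phi(a,b)\ge\min\{w(0,0),w(1,1)\}-w(0,1)>0.$$
Thus $\Phi$ is bounded away from zero on this set. The average in (C3) equals $\Phi((a-1)/n,b/n)+O(1/n)$, which gives (C3). Finally, (C4) follows from (G3) by Riemann sums. ∎

## 6. Proof of Theorem 4(a)

An *inversion* of a permutation $\pi'$ is a pair $\{i,j\}$ with $(i-j)(\pi'(i)-\pi'(j))<0$. The next lemma shows that sorting loses no constant factor when large errors are rare.

**Lemma 8.** *Fix $i$ and numbers $e_j\in[0,H]$. Suppose that $|i-j|\le e_i+e_j$ for every inversion $\{i,j\}$ of $\pi'$ containing $i$. Suppose also that at most $N$ indices $j$ with $|j-i|\le2H$ have $e_j>N$. Then $|\pi'(i)-i|\le e_i+2N$.*

**Proof.** The number $\pi'(i)-i$ equals the number of inversions $\{i,j\}$ with $j>i$ minus the number with $j<i$. On either side, at most $e_i+N$ of these have $e_j\le N$, and at most $N$ have $e_j>N$. ∎

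Take $\pi=\mathrm{id}$, $t=\log n$ and $\sigma=\rho^{-1/2}$. Put
$$\delta=\sqrt{\log n/(n\rho)},\qquad D=n\delta.$$
We treat the sign of $\hat\phi$ used in Proposition 7. The other sign is handled by reflecting the model, which preserves the hypotheses and $\mathcal I_*$.

All estimates below hold uniformly in the indices, with probability tending to one. Constants may depend on the model. We write $\tilde O(x)$ for $O(m^Cx)$. By the choice of $m$, we have $\tilde O(\vartheta D)=o(D)$ and $\tilde O(\delta)=o(1)$. By (2) and (3),
$$\sigma/\sqrt n+\zeta+\delta^2=O(\vartheta\delta).$$

Let $S$ be a statistic as in Lemma 6, with bounded deterministic coefficients. Call $i$ *exceptional for $S$* if $|S_i|>\vartheta\delta$. Since $1/\log n\le\vartheta^3$ and $D\ge\sqrt n$, Lemma 6 gives:
$$\text{each interval of length }O(D)\text{ contains }O(\vartheta D)\text{ exceptional indices.}\tag{13}$$
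We use Lemma 6 for only $O(m)$ statistics, so its conclusions hold for all of them simultaneously.

**Step 1: the estimated blocks can be replaced by the true blocks.** By Proposition 5, each inversion of $\hat\pi$ satisfies $|i-j|\le Cn(|u_i|+|u_j|)$. Then (9), (13) and Lemma 8 give
$$|\hat\pi(k)-k|\le C(n|\xi_k|+\vartheta D)=O(D).\tag{14}$$

Let $J_b=((b-1)/m,b/m]$ and $U_b=\{k:k/n\in J_b\}$. Call $k$ *misplaced* if $k\in U_b\setminus V_b$ for some $b$. For a large constant $C$, let $M_0$ and $M_1$ be the deterministic sets of indices within distance $C\vartheta D$ and $CD$, respectively, of a multiple of $n/m$. By (14), a misplaced index $k$ either lies in $M_0$, or lies in $M_1$ and has $|\xi_k|>3\vartheta\delta$.

Fix $i$ and let $\xi^{(i)}=L(Z^{(i)})\phi$. Then $\xi^{(i)}_i=0$, and for $k\ne i$,
$$|\xi_k^{(i)}-\xi_k|\le C/(n\rho)\le\vartheta\delta.$$
Consequently the set
$$M^{(i)}=M_0\cup\{k\in M_1:|\xi_k^{(i)}|>2\vartheta\delta\}$$
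contains every misplaced index other than $i$. Its elements outside $M_0$ are exceptional for $\xi$, so (13) gives $|M^{(i)}|=O(m\vartheta D)$.

The set $M^{(i)}$ is independent of row $i$ of $A$. Conditioning on it and applying Chernoff's bound gives
$$\sum_{k\in M^{(i)}}A_{ik}\le2\rho|M^{(i)}|+3\log n=n\rho\,\tilde O(\vartheta\delta).$$
Put $\gamma_b(x)=\int_{J_b}w(x,y)\,dy$ and $S_{ib}=\frac1n\sum_{k\in U_b}Z_{ik}$. The last display, (3) and the Lipschitz property yield
$$\frac{E_{ib}}{n\rho}=\gamma_b(i/n)+S_{ib}+\tilde O(\vartheta\delta),\qquad|S_{ib}|\le C\delta.\tag{15}$$

**Step 2: the weights approximate the likelihood score.** Let $\bar w_{ab}$ be the average of $w$ on $J_a\times J_b$. Averaging (15) over $V_a$ and using (14) gives $\hat p_{ab}/\rho=\bar w_{ab}+\tilde O(\delta)$. Hence $\hat h_{ab}=h_{ab}+\tilde O(\delta)$, where
$$h_{ab}=\frac{m(\bar w_{a+1,b}-\bar w_{ab})}{\bar w_{ab}(1-\rho\bar w_{ab})}\quad(a<m),\qquad h_{mb}=h_{m-1,b}.$$
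These numbers are deterministic and uniformly bounded. Let $h_a$ be the step function equal to $h_{ab}$ on $J_b$. We claim that, uniformly for $|x-a/m|\le3/m$,
$$\big\|h_a-\dot w(x,\cdot)/v(x,\cdot)\big\|_{L^2}\to0.\tag{16}$$

The denominator of $h_a$ is $v(x,\cdot)+O(1/m)$. Its numerator is the projection onto step functions of an average of $\dot w(z,\cdot)$ over points $z=x+O(1/m)$. The map $z\mapsto\dot w(z,\cdot)$ is uniformly continuous, with compact range in $L^2$. The projections converge to the identity uniformly on compact sets. This proves (16).

Define
$$G_a=\sum_b\hat h_{ab}\gamma_b,\qquad S_i^a=\sum_bh_{ab}S_{ib}=\frac1n\sum_kZ_{ik}h_a(k/n),\qquad\mathcal I_a=\mathcal I(a/m).$$
Since $\sum_b(\hat h_{ab}-h_{ab})S_{ib}=\tilde O(\delta^2)$, equation (15) gives
$$\frac{T_i^a}{n\rho}=G_a(i/n)+S_i^a+\tilde O(\vartheta\delta).\tag{17}$$
When $x$ and $i/n$ are within $3/m$ of $a/m$, equation (16) gives
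$$G_a'(x)=\mathcal I_a+o(1),\qquad\operatorname{Var}S_i^a=\frac{\mathcal I_a+o(1)}{n\rho}.\tag{18}$$

There are at most $7n$ pairs $(i,a)$ with $|i/n-a/m|\le3/m$, and the summands of $S_i^a$ are $O(1/(n\rho))$. Bernstein's inequality with $x=\log n+\log\log n$ shows that, for all these pairs,
$$|S_i^a|\le\big(\sqrt{2\mathcal I_a}+o(1)\big)\delta.\tag{19}$$

**Step 3: sorting.** Since $D=o(n/m)$, equation (14) shows that every $j\in W_a$ has $|j/n-a/m|\le3/m$.

Let $i\in V_a$. If $j\notin W_a$, then $\pi_a$ orders $i$ and $j$ as $\hat\pi$ does, and $|\hat\pi(i)-\hat\pi(j)|\ge n/m$. By (14), this pair is not an inversion. If $j\in W_a$ and $\{i,j\}$ is an inversion of $\pi_a$, then (17) and (18) give $|i-j|\le e_i+e_j$, where
$$e_j=(1+o(1))\frac{n|S_j^a|}{\mathcal I_a}+\tilde O(\vartheta D)=O(D).$$
By (13) and Lemma 8,
$$|r_i-i|\le(1+o(1))\frac{n|S_i^a|}{\mathcal I_a}+\tilde O(\vartheta D)\qquad(i\in V_a).$$

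By (19), this gives $\max_i|r_i-i|\le(1+o(1))D_*$. It also gives $|r_i-i|=\tilde O(\vartheta D)$ unless $i$ is exceptional for one of $S^1,\dots,S^m$. By (13), each interval of length $O(D)$ contains $\tilde O(\vartheta D)$ such indices.

Apply Lemma 8 once more, to $\tilde\pi$ with $e_j=|r_j-j|$. We obtain
$$\max_i|\tilde\pi(i)-i|\le\max_i|r_i-i|+\tilde O(\vartheta D)\le(1+o(1))D_*.\qquad∎$$

## 7. Proof of Theorem 4(b)

It suffices to prove each bound for some prior on $\pi$. Indeed, a statistician can relabel the vertices uniformly at random, which turns any prior into the uniform one and preserves the loss. We keep the notation $\delta=\sqrt{\log n/(n\rho)}$.

### 7.1 One edge

Suppose the probability of an edge $e$ changes from $p=\rho w_e$ to $p+\rho\Delta_e$, where $w_e$ is a value of $w$ and $\Delta_e=o(1)$. The log-likelihood ratio is
$$X_e=\log(1+U_e),\qquad U_e=\frac{\rho\Delta_e(A_e-p)}{p(1-p)}.$$
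Under the original law,
$$\mathbb EU_e=0,\qquad|U_e|\le C|\Delta_e|,\qquad\mathbb EU_e^2=\chi_e:=\frac{\rho\Delta_e^2}{w_e(1-\rho w_e)}.$$
Taylor expansion gives, for fixed $r\in[0,1]$,
$$\begin{aligned}\mathbb Ee^{rX_e}&=1-\big(\tfrac12r(1-r)+o(1)\big)\chi_e,\\ \mathbb E[X_ee^{rX_e}]&=\big(r-\tfrac12+o(1)\big)\chi_e,\\ \mathbb E[X_e^2e^{rX_e}]&=O(\chi_e).\end{aligned}\tag{20}$$

### 7.2 The maximum error

Fix $\varepsilon\in(0,1/2)$. We prove the claim with $2\varepsilon$ in place of $\varepsilon$.

**The prior.** By equicontinuity, there are a constant $\eta>0$ and an interval $Q\subset[\eta,1-\eta]$ of length $\eta$ on which $\mathcal I\le(1+\varepsilon)\mathcal I_*$. Let $M$ be the set of multiples of $\lceil\log n\rceil$ in $nQ$, and let $R=\lceil(1-\varepsilon)D_*\rceil$. Then $|M|\asymp n/\log n$ and $R\asymp n\delta=o(n)$.

For $\theta\in\{-1,1\}^M$, put $y_i=i+\theta_iR$ for $i\in M$ and $y_i=i$ otherwise. Let $\pi_\theta$ be the ranks of $y$, with ties broken by label. Only $O(R/\log n)$ moved points can reach or cross a given location, so
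$$\pi_\theta(i)=y_i+o(R)\quad\text{uniformly in }i\text{ and }\theta.$$
We take $\theta$ uniformly at random.

An estimate with $\ell_\infty(\check\pi,\pi_\theta)\le(1-2\varepsilon)D_*$ determines $\theta$: orient it toward the identity and read off the signs of $\check\pi(i)-i$. The probability of recovering $\theta$ is maximized by maximum likelihood. So it suffices to show that, uniformly in the true $\theta$, flipping some coordinate strictly increases the likelihood with probability tending to one.

**The effect of one flip.** Flipping $\theta_i$ moves vertex $i$ by $l=(2+o(1))R$ ranks and moves $l$ other vertices by one rank. Write the log-likelihood ratio as $\Lambda_i+\Lambda_i'$, where $\Lambda_i$ collects the edges from $i$ to $[n]\setminus M$. The variables $(\Lambda_i)_{i\in M}$ are independent, because they involve disjoint sets of edges.

The remainder $\Lambda_i'$ involves at most $|M|$ edges with $\Delta_e=O(\delta)$. By (3), its other nonzero terms come from at most $ln$ edges with $\Delta_e=O(n^{-1}\log n)$. Over all these edges,
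$$\sum_e\chi_e=O\Big(\rho\delta^2|M|+\frac{\rho\, l\log^2n}{n}\Big)=O(1).$$
By (20) with $r=0$ and Bernstein's inequality, with probability tending to one,
$$\max_{i\in M}|\Lambda_i'|=O(\sqrt{\log n}+\delta\log n)=o(\log n).\tag{21}$$

Now put $z=\pi_\theta(i)/n$, which is within $o(1)$ of $Q$. For $e=\{i,k\}$, condition (3) gives
$$\Delta_e=w\big(z\pm l/n,\ \pi_\theta(k)/n\big)-w\big(z,\ \pi_\theta(k)/n\big)+o(\delta).$$
Let $\chi$ be the sum of $\chi_e$ over the edges in $\Lambda_i$. Riemann sums, differentiability in $L^2$, and $|M|=o(n)$ give
$$\chi=\frac{\rho l^2}{n}\big(\mathcal I(z)+o(1)\big)=\big(8(1-\varepsilon)^2+o(1)\big)\frac{\mathcal I(z)}{\mathcal I_*}\log n.$$
Thus $c\log n\le\chi\le8(1-\varepsilon)\log n$ for large $n$.

**A tail lower bound.** Put $s=\varepsilon/32$ and $r=\frac12+s$. Tilt the law by the density $e^{r\Lambda_i}/\mathbb Ee^{r\Lambda_i}$. By (20), under the tilted law $\Lambda_i$ has mean $(s+o(1))\chi$ and variance $O(\chi)$. By Chebyshev's inequality it lies in $[s\chi/2,\,2s\chi]$ with tilted probability at least $1/2$.

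Equation (20) also gives $\log\mathbb Ee^{r\Lambda_i}\ge-(\frac18+o(1))\chi$. Undoing the tilt,
$$\mathbb P\{\Lambda_i\ge s\chi/2\}\ge\tfrac12\exp\Big(-\big(\tfrac18+2s+o(1)\big)\chi\Big)\ge n^{-1+\varepsilon/2-o(1)}.$$
There are $n^{1-o(1)}$ independent variables $\Lambda_i$. So, with probability tending to one, some $\Lambda_i$ is at least $\frac{cs}2\log n$. By (21), flipping that coordinate increases the likelihood. This proves the first assertion.

### 7.3 The average error

Let $l=\lfloor c_2\sqrt{n/\rho}\rfloor=o(n)$, where $c_2$ is a small constant. There are at least $n/4$ disjoint pairs $\{i,i+l\}$ in $[n]$. Since $\sum_i(x_{i+l}-x_i)\le l$, at least $n/8$ of them satisfy $x_{i+l}-x_i\le8l/n$. Let $\pi$ transpose each of these latter pairs independently with probability $1/2$.

Changing one transposition affects at most $2n$ edges, each with $\Delta_e=O(l/n)$. The Kullback–Leibler divergence is at most
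$$\sum_e\chi_e\le C\rho l^2/n\le1/2$$
if $c_2$ is small. By Pinsker's inequality, the total variation distance is at most $1/2$. Conditioning on the other transpositions, every estimator therefore has $\mathbb E|\check\pi(i)-\pi(i)|\ge l/4$ for each chosen pair $\{i,i+l\}$. Hence
$$\mathbb E|\check\pi-\pi|_1\ge nl/32.$$

It remains to account for reversal. Orient $\check\pi$ so that it is at least as close to the identity in $|\cdot|_1$ as its reversal is. A permutation and its reversal are at distance $\lfloor n^2/2\rfloor$, and $|\pi-\mathrm{id}|_1=o(n^2)$. So the reversal of $\check\pi$ is at distance at least $n^2/5$ from $\pi$. Since $|\check\pi-\pi|_1\le n^2$, we get $\ell_1(\check\pi,\pi)\ge\frac15|\check\pi-\pi|_1$. This proves the second assertion. ∎

The two-stage design of $\tilde\pi$ follows the strategy of a global estimate followed by local refinement, used for block models in [8] and for seriation in [9, 10, 13]. The score weights are those of the classical one-step estimator.
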